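\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\hatc}{\hat{\mathbb C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\title[Uniformization with prescribed types]{Conformal uniformization by circle domains with prescribed boundary types}
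\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which complementary components of a domain $\Omega\subset\hatc$ can be made disks, and which can be made points, by a conformal map onto a \emph{circle domain}. Transboundary modulus singles out two classes of components, the \emph{forced} and the \emph{wide} ones. A set of components is the set of disks of some circle domain uniformization if and only if it is countable, contains all forced components, and consists of wide components.

This gives a necessary and sufficient condition for the \emph{strong version of Koebe's conjecture}, in which point components and non-trivial components keep their types. It also characterizes the conformal images of domains with totally disconnected complement. No geometric assumption is made on $\Omega$.
\end{abstract}

\maketitle

\section{Introduction}

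\subsection{Background}

A \emph{circle domain} is a subdomain of $\hatc$ whose complementary components are closed disks and points. Koebe \cite{Koe08} conjectured that every domain $\Omega\subset\hatc$ has a \emph{uniformization}, by which we mean a conformal map onto a circle domain. He settled the finitely connected case \cite{Koe20}, and He and Schramm \cite{HS93} the countably connected case. A proof of the full conjecture, accompanied by a Lean formalization, was announced this year by OpenAI \cite{OAI26}.

Existence does not tell us what the circle domain looks like. A uniformization can blow a point component up to a disk, or shrink a continuum to a point. Moreover, uniformizations of uncountably connected domains need not be unique, and a given component may be a point in one of them and a disk in another. For single components and arbitrary conformal maps, such questions go back to Gr\"otzsch and Sario; see \cite{Oik60}.

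Applications call for uniformizations that \emph{preserve types}, sending points to points and non-trivial components to disks. Schramm \cite{Sch95} constructed them for cofat domains, and introduced the \emph{transboundary modulus} for the purpose. Esmayli and Rajala \cite{ER} treated domains bounded by quasitripods, and asked for minimal assumptions under which Schramm's conclusion holds. Li and Rajala \cite{LR26} unified the two results by means of a non-collinearity condition and a packing condition, and showed that the packing condition alone does not suffice. All of these conditions are sufficient only. The necessary and sufficient condition of Karafyllia and Ntalampekos \cite{KN26} concerns the existence of some uniformization. The construction in \cite{OAI26} collapses all components outside a countable marked set, but does not prescribe that set or decide which of its members become disks.

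In this paper we solve the type problem for all domains.

\subsection{Main results}

Let $\cC(\Omega)$ be the set of complementary components of $\Omega$, with $\cC_P(\Omega)$ the points and $\cC_N(\Omega)$ the remaining components. Collapsing each component to a point produces a topological sphere $\hat\Omega=\Omega\cup\cC(\Omega)$, and each conformal map $f\colon\Omega\to D$ extends to a homeomorphism $\hat f\colon\hat\Omega\to\hat D$. A path in $\hat\Omega$ is \emph{countable} if it meets at most countably many elements of $\cC(\Omega)$. The countable set may depend on the path. ``Modulus'' means transboundary modulus; see Section \ref{sec:prelim}.

\begin{definition}\label{def:main}
Let $p\in\cC(\Omega)$.
\begin{itemize}
\item[(i)] We call $p$ \emph{forced}, and write $p\in\cF(\Omega)$, if the non-constant countable paths through $p$ form a family of positive modulus.
\item[(ii)] We call $p$ \emph{wide}, and write $p\in\cW(\Omega)$, if there are two disjoint simple paths $\alpha_0,\alpha_1\colon[0,1)\to\Omega$, converging to $p$ in $\hat\Omega$, such that the countable paths joining $\alpha_0$ to $\alpha_1$ form a family of finite modulus.
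\end{itemize}
\end{definition}

Both notions are conformally invariant. Our first result characterizes the domains for which the conclusion of \cite{Sch95,ER,LR26} holds.

\begin{theorem}\label{thm:type}
A domain $\Omega\subset\hatc$ has a conformal map $f$ onto a circle domain $D$ with
\[
\hat f(\cC_N(\Omega))=\cC_N(D)\quad\text{and}\quad\hat f(\cC_P(\Omega))=\cC_P(D)
\]
if and only if $\cC_N(\Omega)$ is countable, every non-trivial component is wide, and no point component is forced.
\end{theorem}

This is the case $A=\cC_N(\Omega)$ of our main theorem.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\hatc$ be a domain and $A\subset\cC(\Omega)$. There is a conformal map $f$ from $\Omega$ onto a circle domain $D$ with $\hat f(A)=\cC_N(D)$ if and only if
\[
A\text{ is countable}\quad\text{and}\quad\cF(\Omega)\subset A\subset\cW(\Omega).
\]
\end{theorem}

The case $A=\emptyset$ reads as follows.

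\begin{corollary}
A domain is conformally equivalent to the complement of a totally disconnected compact set if and only if it has no forced components.
\end{corollary}

The conditions in Theorem \ref{thm:main} concern one component at a time. We therefore obtain an independence principle that does not mention modulus.

\begin{corollary}\label{cor:indep}
Let $A\subset\cC(\Omega)$ be countable. Suppose that each $p\in\cC(\Omega)$ has a uniformization $f_p$ of $\Omega$ such that $\hat f_p(p)$ is a disk if $p\in A$ and a point if $p\notin A$. Then a single uniformization does this for all $p$ at once.
\end{corollary}

The results above do not depend on \cite{OAI26}. Combined with it, they give every domain a model with a smallest set of disks.

\begin{corollary}\label{cor:min}
Every domain $\Omega$ has a uniformization whose disks correspond exactly to $\cF(\Omega)$. A component is forced if and only if it is a disk in every uniformization, and wide if and only if it is a disk in some uniformization.
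\end{corollary}

\subsection{Additional comments}

The proof of Theorem \ref{thm:main} does not use finitely connected approximations. We build a family of functions on $\Omega$ that are \emph{compatible}, meaning roughly that they have no joint Jacobian on the boundary. Any such family with enough cutoff functions yields a conformal map onto a domain bounded by squares (Theorem \ref{thm:squares}), and Schramm's theorem turns the squares into disks.

The difficulty is that a component which is not forced has cheap cutoff functions, but the cutoffs of different components are in general incompatible. There are uncountably many components to collapse, and repairing one may spoil its neighbors. The main new step is Proposition \ref{prop:layers}. We slice a function into thin layers and replace it in each layer by a near-minimizer of the transboundary energy among \emph{all} competitors. The approximate conjugate of such a near-minimizer is compatible with all later perturbations. Together the two functions provide cutoffs at all non-forced components of the layer, and these cutoffs survive an infinite iteration.

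Several tools are adapted from earlier work. Compatible functions, barriers, the null image criterion in Lemma \ref{lem:good}, and the passage from random arcs to functions all have counterparts in \cite{OAI26}. The random arcs come from the duality theorem of Ambrosio, Di Marino and Savar\'e \cite{ADS15}. Lemma \ref{lem:ury} is a transboundary version of an argument of Ntalampekos \cite{Nta26} on countable paths. That argument combines path splicing, in the tradition of \cite{Shl93}, with Ben Yaacov's Urysohn lemma \cite{BY13}. Uniformization by conjugate extremal functions is in the spirit of \cite{Sch93,Bon16,Raj17}. We prove the versions that we need.

We do not reprove Koebe's conjecture in full. Corollary \ref{cor:min} uses \cite{OAI26} to know that $\cF(\Omega)$ is countable and contained in $\cW(\Omega)$.

Section \ref{sec:prelim} sets up the calculus. Section \ref{sec:outline} reduces the main theorem to two key results, which are proved in Sections \ref{sec:dual}--\ref{sec:squares}. Section \ref{sec:example} gives a domain in which a dense set of types can be chosen freely.

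\section{Transboundary modulus and potentials}\label{sec:prelim}

The \emph{transboundary modulus} of a family $\Gamma$ of paths in $\hat\Omega$ is the infimum of
\[
\int_\Omega\rho^2\,dA+\sum_{p\in\cC(\Omega)}\rho(p)^2
\]
over the Borel functions $\rho\colon\hat\Omega\to[0,\infty]$ such that $\int_\gamma\rho\,ds+\sum_{p\in\cC(\Omega)\cap|\gamma|}\rho(p)\ge1$ for all $\gamma\in\Gamma$. The integral is taken over the part of $\gamma$ in $\Omega$, and is infinite if that part is not locally rectifiable. Modulus is conformally invariant \cite[Lemma 1.1]{Sch95}.

\subsection{The setting}

We may assume that $K=\hatc\setminus\Omega$ is non-empty and lies in the interior of $Q=[0,1]^2$. Let $I_b,I_t,I_l,I_r$ be the bottom, top, left and right sides of $Q$. We write
\[
Y=Q\setminus K,\qquad E=\cC(\Omega),\qquad X=Y\cup E\subset\hat\Omega,
\]
and abbreviate $\cF=\cF(\Omega)$, $\cW=\cW(\Omega)$. Thus $X$ is a closed topological disk, on which we fix a metric. The set $E$ is compact and totally disconnected, and its elements are called \emph{ends}.

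A \emph{cell} is a closed Jordan region $N\subset X$ that meets $E$ and is bounded by a smooth curve in the interior of $Y$. A \emph{cutoff} for $N$ is a Lipschitz function $\chi\colon Y\to[0,1]$ that is supported in the interior of $N$ and equals $1$ near $N\cap E$. We use the following standard facts \cite{Why42}.
\begin{itemize}
\item A compact, relatively open subset of $E$ is the trace on $E$ of finitely many disjoint, arbitrarily small cells.
\item A connected open subset of $X$ remains connected when $E$ is removed.
\item If a closed subset of a closed disk separates two points, then so does one of its components.
\end{itemize}

A \emph{curve} is an arc in $X$, or a continuum in $X$ with locally finite length in $Y$. A curve contains at most countably many disjoint non-degenerate continua. It contains no continuum of convergence, so all of its subcontinua are arcwise connected.

A \emph{weight} is a Borel function $\rho\colon X\to[0,\infty]$. We put
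\[
\langle\rho,\sigma\rangle=\int_Y\rho\sigma\,dA+\sum_{p\in E}\rho(p)\sigma(p),\qquad
\ell_\rho(C)=\int_{C\cap Y}\rho\,d\mathcal H^1+\sum_{p\in C\cap E}\rho(p),
\]
and $\|\rho\|^2=\langle\rho,\rho\rangle$. A subscript, as in $\|\rho\|_N$, restricts the integral and the sum to a subset.

\subsection{Potentials}

Let $w\colon Y\to\mathbb R$ be bounded. The \emph{band} $w[x]$ at $x\in X$ is the closed interval between the lower and upper limits of $w$ at $x$, and $w[C]=\bigcup_{x\in C}w[x]$. If $C$ is a continuum, then $w[C]$ is an interval. Let $J(w)$ be the set of ends with non-degenerate band. At the other ends, $w$ extends continuously.

Let $\rho_w(x)$ be the pointwise Lipschitz constant of $w$ if $x\in Y$, and the length of $w[x]$ if $x\in E$. A \emph{potential} is a bounded, locally Lipschitz function $w$ on $Y$ with finite \emph{energy} $\cE(w)=\|\rho_w\|^2$. We set
\[
\|w\|_*=\sup|w|+\cE(w)^{1/2}.
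\]
A function is \emph{normalized} if it equals $0$ on $I_b$ and $1$ on $I_t$. The energies of normalized potentials have a positive lower bound, since $Y$ contains a neighborhood of $I_l$ in $Q$.

A \emph{corridor} is a set $G=Y\setminus(\overline P\cup\overline T)$, where $P,T\subset Y$ are relatively open and connected, have disjoint closures in $Y$, and are either empty or contain $I_b$ and $I_t$, respectively. In particular $Y$ is a corridor. For $S\subset E$, let $\cP(G,S)$ be the space of potentials $w$ that are constant on $P$ and on $T$ and satisfy $J(w)\subset S$. For such $w$ we redefine $\rho_w=0$ on $Y\setminus G$, which changes it on a null set.

To \emph{smooth} a continuous Sobolev function $w\colon Y\to[0,1]$, we first replace it by $(w-\eps)/(1-2\eps)$ truncated to $[0,1]$. We then mollify by the Meyers--Serrin procedure, with an error that tends to zero at $E$. The result is locally Lipschitz, and it equals $0$ or $1$ wherever $w$ does. Its energy exceeds that of $w$ by as little as we wish, and its values at the ends are a Lipschitz function of the old ones. The same can be done inside a corridor only.

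\begin{lemma}\label{lem:RR}
If potentials $w_n$ converge uniformly to a potential $w$ and $\limsup\cE(w_n)\le\cE(w)$, then $\|w_n-w\|_*\to0$.
\end{lemma}

\begin{proof}
The gradients converge weakly in $L^2$, and $\rho_{w_n}\to\rho_w$ pointwise on $E$. Both parts of the energy are lower semicontinuous, so both converge. Hence the gradients converge in $L^2$, and $\rho_{w_n}\to\rho_w$ in $\ell^2(E)$. On $E$, the functions $\rho_{w_n-w}\le\rho_{w_n}+\rho_w$ tend to zero pointwise, and therefore in $\ell^2$.
\end{proof}

\subsection{Good sets and compatibility}

A set $C\subset X$ is \emph{good for} $w$ if $w(C\cap E\setminus J(w))$ has Lebesgue measure zero. Points are good. Subsets and countable unions of good sets are good.

\begin{lemma}\label{lem:good}
Let $C$ be a curve and $G$ a corridor.
\begin{itemize}
\item[(a)] If $w\in\cP(G,E)$, and $C$ is good for $w$ and has finite length in $G$, then $\diam w[C]\le\ell_{\rho_w}(C)$.
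\item[(b)] Let $m$ be a finite Borel measure on $C$, concentrated on the union of $Y$ and a countable set. If $w$ is bounded and $\diam w(C'\cap Y)\le m(C')$ for all continua $C'\subset C$, then $C$ is good for $w$.
\item[(c)] Let $w_n\in\cP(G,E)$, and let $\sigma\ge1_G$ be a weight of finite norm with $\rho_{w_n}\le\sigma$ for all $n$. Let $w$ be the pointwise limit of the $w_n$, or a Lipschitz function of finitely many of them. If $\ell_\sigma(C)<\infty$ and $C$ is good for all $w_n$, then $C$ is good for $w$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Up to a null set, the interval $w[C]$ is covered by $w(C\cap G)$ and the bands at $C\cap J(w)$.

(b) We may assume that $C$ is non-degenerate. Let $Z\subset E$ be compact, and let $U$ be a compact neighborhood of $Z$. Each $q\in C\cap Z\setminus J(w)$ lies in a non-degenerate component $C'$ of $C\cap U$. As $C'\cap Y$ is dense in $C'$, the value $w(q)$ lies in the closure of $w(C'\cap Y)$. There are countably many such components, so
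\[
|w(C\cap Z\setminus J(w))|\le m(C\cap U).
\]
Shrink $U$ to $Z$, and then let $Z$ increase to $E\setminus B$, where $B$ is finite. This gives $|w(C\cap E\setminus J(w))|\le m(C\cap E\setminus B)$, which is arbitrarily small for suitable $B$.

(c) By (a), the hypothesis of (b) holds with $m$ a multiple of $\ell_\sigma$.
\end{proof}

If $\rho_{w_n}$ converges in norm, then a subsequence is dominated as in (c). If the $w_n$ lie in $\cP(G,S)$, the dominating weight can be taken to vanish outside $G\cup S$.

The \emph{level sets} $L_t(w)=\{x\in X:t\in w[x]\}$ of a potential are closed. The coarea formula gives
\begin{equation}\label{eq:coarea}
\int_{\mathbb R}\ell_\sigma(L_t(w)\cap Z)\,dt\le\langle\sigma,\rho_w\rangle_Z
\end{equation}
for Borel sets $Z$ and weights $\sigma$ of finite norm. In particular, for almost every $t$ the continua in $L_t(w)$ are curves of finite $\sigma$-length.

\begin{definition}
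A potential $w$ is \emph{compatible} with a potential $w'$ if, for almost every $t$, all continua in $L_t(w)$ are good for $w'$.
\end{definition}

Every potential is compatible with itself. By Lemma \ref{lem:good}(c) and \eqref{eq:coarea}, the class of potentials with which $w$ is compatible is closed under Lipschitz operations. It is also closed under pointwise limits along which the weights converge in norm.

\begin{lemma}\label{lem:sym}
Compatibility is symmetric.
\end{lemma}

\begin{proof}
Let $w$ be compatible with $w'$. Let $Z$ be the Borel set of ends outside $J(w)\cup J(w')$ that lie on a non-degenerate continuum in a level set of $w$. Almost every $L_t(w)$ has countably many non-degenerate components, all good for $w'$. By Fubini's theorem, the analytic set $(w,w')(Z)$ has zero area. Hence $|w(Z\cap L_s(w'))|=0$ for almost every $s$.

Fix such an $s$, for which also $\ell_{1_Y+\rho_w}(L_s(w'))<\infty$. Let $C\subset L_s(w')$ be a continuum and $x,y\in C\cap Y$. If $w(x)<t<w(y)$, then a component of $L_t(w)$ separates $x$ from $y$. It is non-degenerate, so it meets $C$ in $Y\cup J(w)\cup J(w')\cup Z$. The points of $Z$ and of $J(w')\setminus J(w)$ account for a null set of levels $t$. Thus $|w(x)-w(y)|\le\ell_{\rho_w}(C)$, and Lemma \ref{lem:good}(b) applies.
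\end{proof}

\begin{lemma}\label{lem:cover}
Let $S$ be countable and $v\in\cP(G,S)$ normalized. Let $u\colon Y\to[0,M]$ be locally Lipschitz in $G$, equal to $0$ on $I_l\cap G$ and to $M$ on $I_r\cap G$, and continuous at the ends outside $S$ in the closure of $G$. Suppose that, for almost every $t$, all continua in $L_t(v)$ are good for $u$. Put $h=(u,v)$, $R=[0,M]\times[0,1]$ and $R_p=u[p]\times v[p]$. Then, as measures,
\begin{equation}\label{eq:cover}
\area|_R\le h_*(|\det Dh|\,1_G\,dA)+\sum_{p\in S}\area|_{R_p}.
\end{equation}
The right side is at most
\[
\mathfrak m:=h_*(\rho_u\rho_v1_G\,dA)+\sum_{p\in S}\area|_{R_p},
\]
which has total mass $\langle\rho_u,\rho_v\rangle_{G\cup S}$.
\end{lemma}

\begin{proof}
For $0<t<1$, the set $L_t(v)$ contains a continuum $C$ joining $I_l$ to $I_r$, and $u[C]=[0,M]$. By goodness and Fubini's theorem, $h(G)$ and the rectangles $R_p$ cover almost all of $R$. The area formula finishes the proof.
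\end{proof}

\subsection{Height functions}

A normalized continuous function $g\colon Y\to[0,1]$ is \emph{monotone} if the subsets $\{g<t\}$ and $\{g>t\}$ of $Y$ are connected for $0<t<1$. A \emph{height function} is a monotone potential.

\begin{lemma}\label{lem:mono}
To each normalized continuous $w\colon Y\to[0,1]$ one can assign a monotone function $w^\natural$ with the following properties.
\begin{itemize}
\item[(i)] The assignment is $1$-Lipschitz in the supremum norm and fixes monotone functions.
\item[(ii)] It does not increase the oscillation on any connected open subset of $Y$.
\item[(iii)] If $w=0$ on a path connected set containing $I_b$, then $w^\natural=0$ there. The same holds for the value $1$ and $I_t$.
\item[(iv)] If $w$ is a potential, then so is $w^\natural$, and $\cE(w^\natural)\le\cE(w)$. Sets that are good for $w$ are good for $w^\natural$.
\end{itemize}
\end{lemma}

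\begin{proof}
Let $w^\sharp(x)$ be the infimum of $\max_\alpha w$ over paths $\alpha$ in $Y$ from $I_b$ to $x$. Let $w^\flat(x)$ be the supremum of $\min_\alpha w$ over paths from $I_t$ to $x$. Put $w^\natural=(w^\sharp)^\flat$. Then (i) and (iii) are immediate.

On a connected open set $U$ we have
\[
w\le w^\sharp\le\max\{\inf_Uw^\sharp,\sup_Uw\}.
\]
So $\sharp$ does not increase oscillations. Also, $w^\sharp$ is constant near each $x\in X\setminus J(w)$ at which $w^\sharp(x)\ne w(x)$. The same holds for $\flat$. This gives (ii) and (iv), since the new values at the ends form a countable set.

The superlevel sets of $w^\natural$ and the sublevel sets of $w^\sharp$ are connected by construction. On each component of $\{w^\natural<w^\sharp\}$, the function $w^\natural$ is constant, and it equals $w^\sharp$ at the boundary points. So the sublevel sets of $w^\natural$ are connected as well.
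\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:outline}

A \emph{barrier} at an end $q$ in a cell $N\ni q$ is a potential $\beta$ that vanishes outside $N$ and satisfies $\beta[q]=\{1\}$. An end $p$ is a \emph{gap} of $w$ if there are paths $\alpha_0,\alpha_1$ in $Y$, converging to $p$, with $\sup_{\alpha_0}w<\inf_{\alpha_1}w$. The two key results are as follows; $C_0$ denotes an absolute constant.

\begin{theorem}\label{thm:family}
Let $A$ be countable with $\cF\subset A\subset\cW$. There is a countable family $\cU\subset\cP(Y,A)$ of pairwise compatible potentials such that every $p\in A\setminus\cF$ is a gap of a member of $\cU$, and
\begin{itemize}
\item[(B)] every end $q\notin A$ has, in arbitrarily small cells, barriers of energy at most $C_0$ that are Lipschitz functions of a cutoff and finitely many members of $\cU$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:squares}
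Let $A\subset E$ be countable, and let $\cU\subset\cP(Y,A)$ be a countable family of pairwise compatible potentials satisfying \textup{(B)}. There is a conformal map $h$ from the interior of $Y$ into $\mathbb C$ such that each $p\in E$ corresponds to a complementary component $K_p$ that is a square or a point. It is a point if $p\notin A$, and a square if $p$ is a gap of a member of $\cU$.
\end{theorem}

We postpone the proofs, and first derive the results of the introduction.

\subsection{Necessity}

Let $f\colon\Omega\to D$ be a uniformization, with $\infty\in D$. The disks of $D$ are disjoint, so there are countably many of them. We show that a point of $D$'s complement is not forced and that a disk is wide. By conformal invariance we may work in $D$.

Suppose that $\{0\}\in\cC_P(D)$. Let $\rho_r=1/r$ on $D\cap\mathbb D(0,r)$, let $\rho_r(q)=\diam(q\cap\mathbb D(0,r))/r$ for $q\in\cC(D)$, and let $\rho_r=0$ elsewhere. Comparing areas shows that the energies of the $\rho_r$ are bounded. Fix $d>0$, and consider the countable paths through $\{0\}$ that reach distance $d$ from $0$. Along such a path $|z|$ takes all values in $(0,d)$, and only countably many of them are taken at point components. So $\rho_r$ is admissible for $r<d$. As $r\to0$, the $\rho_r$ tend weakly to zero in $L^2(D)\oplus\ell^2(\cC(D))$. Hence they have convex combinations of arbitrarily small energy. Taking the union over $d=1/n$, we see that $\{0\}$ is not forced.

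Suppose that the closed unit disk is a component $p$. The other components that meet $(1,1+c]$ are small when $c$ is small. This segment projects to a path in $\hat D$ converging to $p$, which we may push off $\cC(D)$. We obtain a simple path $\alpha_1$ in $D\cap\mathbb D(0,2)\cap\{\operatorname{Re}z>1/2\}$ that converges to $p$. In the same way we find $\alpha_0$ in $\{\operatorname{Re}z<-1/2\}$. Let $\rho=1$ on the part of $D$ in a large disk, and $\rho(q)=\diam(q)$ on $\cC(D)$. This function has finite energy and is admissible for the countable paths joining $\alpha_0$ to $\alpha_1$. So $p$ is wide.

\subsection{Sufficiency}

Let $A$ be countable with $\cF\subset A\subset\cW$, and let $h$ be given by Theorems \ref{thm:family} and \ref{thm:squares}. Fix a cell containing all of $E$. The restriction of $h$ to it extends to a quasiconformal map $H$ from $\Omega$ onto $\hatc\setminus\bigcup_pK_p$. By the measurable Riemann mapping theorem, there is a quasiconformal map $\Phi$ of $\hatc$ such that $\Phi\circ H$ is conformal.

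The sets $\Phi(K_p)$ are points and uniform quasidisks, so $\Phi(H(\Omega))$ is cofat \cite[Corollary 2.3]{Sch95}. Schramm's theorem states that every cofat domain has a type-preserving uniformization; see \cite{Sch95} and \cite[Theorem 1.1]{ER}. We obtain a uniformization of $\Omega$ whose set of disks is contained in $A$ and contains $A\setminus\cF$. By the necessity part it also contains $\cF$. This proves Theorem \ref{thm:main}.

In Corollary \ref{cor:indep}, the necessity part applied to the maps $f_p$ gives $\cF\subset A\subset\cW$, and the sufficiency part concludes. For Corollary \ref{cor:min}, take any uniformization, as provided by \cite{OAI26}. It shows that $\cF$ is countable and $\cF\subset\cW$. Now apply Theorem \ref{thm:main} with $A=\cF$, and with $A=\cF\cup\{p\}$ for $p\in\cW$.

\section{Duality}\label{sec:dual}

\subsection{From weights to functions}

Let $\cG$ be either the class of countable arcs in $X$, or the class of arcs that are good for every member of a given family of potentials. Single points count as arcs. In both cases, an arc that is covered by countably many members of $\cG$ belongs to $\cG$. For a weight $\rho$, let $d(Z,Z')$ be the infimum of $\ell_\rho$ over the arcs in $\cG$ that join $Z$ to $Z'$. Put $a=\rho1_E$.

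\begin{lemma}\label{lem:ury}
Let $\|\rho\|<\infty$, and let $Z_0,Z_1\subset X$ be closed with $d(Z_0,Z_1)>1$. There is a continuous function $v\colon\{a=0\}\to[0,1]$, equal to $i$ on $Z_i\cap\{a=0\}$, such that
\[
|v(x)-v(y)|\le d(x,y)\quad(x,y\in Y),\qquad \diam v[p]\le\rho(p)\quad(p\in E).
\]
In particular, $v\in W^{1,2}(Y)$ and $|\nabla v|\le\rho$ almost everywhere.
\end{lemma}

\begin{proof}
We first claim that if $Z$ is closed and $x_n\to x$, then
\begin{equation}\label{eq:lsc}
d(x,Z)\le a(x)+\liminf_n d(x_n,Z).
\end{equation}
We may assume that $x\notin Z$. Take arcs $\gamma_n\in\cG$ from $x_n$ to $Z$ with $\ell_\rho(\gamma_n)\to c<\infty$. By Fubini's theorem, there are strictly nested closed neighborhoods $U_k\downarrow\{x\}$, disjoint from $Z$, whose relative boundaries are Jordan curves or crosscuts in $Y$ of finite $\rho$-length.

For large $n$, let $y_{n,k}$ be the first point of $\gamma_n$ on $\partial U_k$. Let $\gamma_{n,k}\subset U_k$ be the subarc from $y_{n,k+1}$ to $y_{n,k}$, and let $\gamma_{n,0}$ be the subarc from $y_{n,1}$ to $Z$. After passing to a subsequence, $y_{n,k}\to y_k$ and $\ell_\rho(\gamma_{n,k})\to c_k$ for every $k$, and $\sum c_k\le c$.

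Given $\eps>0$, choose for each $k$ a large index $n(k)$, and join the endpoints of $\gamma_{n(k),k}$ to $y_{k+1}$ and $y_k$ along $\partial U_{k+1}$ and $\partial U_k$. (For $k=0$ only the first endpoint is moved.) The result has length at most $c_k+2^{-k}\eps$. These pieces and the point $x$ form a path from $x$ to $Z$. It contains an arc, which belongs to $\cG$. This proves \eqref{eq:lsc}.

Next we construct closed sets $Z_t^-,Z_t^+$, for dyadic $t\in[0,1]$, with
\begin{equation}\label{eq:ury}
Z_t^-\cup Z_t^+=X,\qquad d(Z_s^-,Z_{s'}^+)>s'-s\quad\text{for }s<s'.
\end{equation}
Start with $Z_0^-=Z_0$, $Z_1^+=Z_1$ and $Z_0^+=Z_1^-=X$. Suppose that finitely many levels have been treated, and choose $\eps>0$ so that their inequalities remain true with $2\eps$ added on the right. For a new level $t$, put
\begin{align*}
V^+&=\{x:d(x,Z_{s'}^+)<s'-t+\eps\text{ for some old }s'>t\},\\
V^-&=\{x:d(x,Z_s^-)<t-s+\eps\text{ for some old }s<t\}.
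\end{align*}
Suppose that $x$ lies in one of these sets and in the closure of the other. By \eqref{eq:lsc}, there are $s<t<s'$ with
\[
d(Z_s^-,Z_{s'}^+)\le d(Z_s^-,x)+d(x,Z_{s'}^+)-a(x)\le s'-s+2\eps,
\]
which is impossible. Hence $V^+$ and $V^-$ have disjoint open neighborhoods. We take their complements as $Z_t^-$ and $Z_t^+$, respectively. Then \eqref{eq:ury} persists.

For $a(x)=0$, let $v(x)=\inf\{s:x\in Z_s^-\}$. Such a point cannot lie in $Z_s^-\cap Z_{s'}^+$ with $s<s'$. So $v\le t$ on $Z_t^-$ and $v\ge t$ on $Z_t^+$. As these closed sets cover $X$, the function $v$ is continuous. If $v(x)<s<s'<v(y)$, then $x\in Z_s^-$ and $y\in Z_{s'}^+$, so $s'-s<d(x,y)$. If $s<s'$ lie in the interior of $v[p]$, then $p\in Z_s^-\cap Z_{s'}^+$, so $s'-s<\rho(p)$. The last assertion follows because $\cG$ contains all segments in $Y$.
\end{proof}

\begin{lemma}\label{lem:barrier}
\begin{itemize}
\item[(a)] Every end $q\notin\cF$ has, in every cell containing it, barriers $\beta$ with $J(\beta)\subset\cF$ and arbitrarily small energy.
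\item[(b)] For every $p\in\cW$ there is a height function $g_p$ with $J(g_p)\subset\cF\cup\{p\}$ that equals $0$ and $1$, respectively, on two paths in $Y$ converging to $p$.
\end{itemize}
\end{lemma}

\begin{proof}
For each end $q\notin\cF$ there is a weight $\sigma_q$ of finite norm that gives infinite length to all non-degenerate countable arcs through $q$. We claim that it can be chosen to vanish on $E\setminus\cF$.

Let $S$ be the smallest set that contains $q$ and, with each $q'$, all non-forced ends at which $\sigma_{q'}>0$. It is countable. Form a positive combination $\sigma$ of the $\sigma_{q'}$, $q'\in S$, with finite norm, and redefine $\sigma=0$ on $S$. Let $\gamma$ be a non-degenerate countable arc through $q$. The closure of $\gamma\cap S$ is countable and compact, so it has an isolated point $q'$, and $q'\in S$. Some non-degenerate subarc through $q'$ contains no other point of $S$. It still has infinite $\sigma$-length. This proves the claim.

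(a) Let $N$ be the cell. Apply Lemma \ref{lem:ury} to countable arcs, with $\rho=\eps\sigma_q$, $Z_1=\{q\}$ and $Z_0$ the closure of $X\setminus N$. Then smooth the result.

(b) Let $\alpha_0,\alpha_1$ be as in Definition \ref{def:main}, and let $\rho_0$ be an admissible function of finite energy. Choose a small cell $N\ni p$, and replace the paths by their tails after their last points on $\partial N$. Start from $2\rho_0+1_Y$, and give $p$ the weight $2$. Remove the weights at the countably many other non-forced ends $q$, and add small multiples of the corresponding $\sigma_q$. The new weight has finite norm and lives on $Y\cup\cF\cup\{p\}$. It gives length at least $2$ to all countable arcs between the closed sets $Z_i=\alpha_i\cup\{p\}$.

Let $v$ be given by Lemma \ref{lem:ury}. Continue $\alpha_0$ to $I_b$ and $\alpha_1$ to $I_t$ by disjoint arcs in $Y$ outside $N$. Change $v$ on a compact subset of $Y$ so that it is normalized and equals $0$ and $1$ on the continued paths. Finally smooth it and apply Lemma \ref{lem:mono}.
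\end{proof}

\subsection{Random arcs}

We use the following case of \cite[Theorem 5.1]{ADS15}. Let $m$ be a finite Borel measure on a Polish space, and let $\Sigma$ be a Souslin set of finite Borel measures on that space. Then
\[
\inf\Big\{\int f^2\,dm:\int f\,d\nu\ge1\text{ for all }\nu\in\Sigma\Big\}=\sup\|b\|_{L^2(m)}^{-2}.
\]
The supremum is over the probability measures on $\Sigma$ whose barycenter has the form $b\,dm$.

Let $\mu$ be a probability measure on arcs. A weight $\tau$ on $G\cup S$ is its \emph{traffic} if $\int\ell_\sigma(\gamma)\,d\mu=\langle\tau,\sigma\rangle$ for all weights $\sigma$ that vanish outside $G\cup S$. Thus $\tau(p)=\mu\{p\in\gamma\}$ for $p\in S$. A set is \emph{$\cD$-good} if it is good for all members of $\cD$.

\begin{proposition}\label{prop:dual}
Let $G$ be a corridor, $S\subset E$ countable, and $\cD\subset\cP(G,S)$ a countable family containing a normalized potential $v_0$. There is $M\in(0,\cE(v_0)]$ such that the following exist for every $\eta>0$.
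\begin{itemize}
\item[(i)] A normalized $v\in\cP(G,S)$ with values in $[0,1]$ and $\cE(v)\le M+\eta$, and a weight $\rho$ of finite norm on $G\cup S$, such that every $\cD$-good curve of finite $\rho$-length is good for $v$.
\item[(ii)] A probability measure $\mu$ on $\cD$-good arcs from $I_b$ to $I_t$, with traffic $\tau$ satisfying $\|\tau\|^2\le1/M+\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a weight $\omega$ of finite norm on $G\cup S$ that equals $1$ on $G$, is positive on $S$, and on $S$ dominates a positive multiple of each $\rho_w$, $w\in\cD$. Let $\Gamma$ be the family of $\cD$-good arcs from $I_b$ to $I_t$ with finite $\omega$-length. Let $M$ be the infimum of $\|\rho\|^2$ over the weights on $G\cup S$ with $\ell_\rho\ge1$ on $\Gamma$. By Lemma \ref{lem:good}(a), $M\le\cE(v_0)$.

Take a nearly optimal $\rho_0$ and put $\rho=(1+\eps)\rho_0+\eps\omega$. Apply Lemma \ref{lem:ury} to the $\cD$-good arcs, with $Z_0=I_b$ and $Z_1=I_t$. The resulting $v$ is constant on $P$ and on $T$, where $\rho=0$. The subcontinua of a curve are arcwise connected, so Lemma \ref{lem:good}(b) shows that $\cD$-good curves of finite $\rho$-length are good for $v$. Smoothing gives (i), and hence also $M>0$.

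For (ii), regard arcs as injective elements of $C([0,1],X)$. We check that $\Gamma$ is Borel. Let $w\in\cD$ and $\ell_\omega(\gamma)<\infty$. Almost every $s$ lies in only finitely many bands $w[p]$ with $p\in\gamma\cap J(w)$. Such an $s$ belongs to $w(\gamma\cap E\setminus J(w))$ if and only if there is a clopen set $U\subset E$ with
\[
s\in w[\gamma\cap U]\quad\text{and}\quad s\notin w[\gamma\cap U\cap J(w)].
\]
This is a Borel condition on $(\gamma,s)$, so the measure of the set of such $s$ is a Borel function of $\gamma$.

On the disjoint union of $G$ and the discrete space $S$, consider the measures
\[
m=\area|_G+\sum_{p\in S}\omega(p)^2\delta_p,\qquad
\nu_\gamma=\mathcal H^1|_{\gamma\cap G}+\sum_{p\in\gamma\cap S}\omega(p)\delta_p.
\]
The map $\gamma\mapsto\nu_\gamma$ is Borel, so $\Sigma=\{\nu_\gamma:\gamma\in\Gamma\}$ is Souslin. Substituting $\rho=\omega f$ shows that the infimum in the quoted theorem is $M$. Lift a nearly optimal probability measure from $\Sigma$ to $\Gamma$ by the Jankov--von Neumann selection theorem. Its traffic is $\tau=\omega b$.
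\end{proof}

\begin{lemma}\label{lem:stream}
Let $\mu,\tau$ be as in Proposition \ref{prop:dual}, and let $\eta>0$. There is $u\colon Y\to[0,1]$ with the following properties.
\begin{itemize}
\item[(i)] It is locally Lipschitz in $G$, equals $0$ on $I_l\cap G$, and equals $1$ on $I_r\cap G$.
\item[(ii)] $\|\rho_u\|_{G\cup S}\le\|\tau\|+\eta$, and $u$ is continuous at every end $q$ with $\mu\{q\in\gamma\}=0$.
\item[(iii)] Let $w\in\cP(G,S)$, and suppose that $\mu$-almost every arc is good for $w$. Then for almost every $t$, all continua in $L_t(w)$ are good for $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u(x)$ be the probability that $x$ can be joined to $I_r$ in $X\setminus\gamma$. For connected $Z\subset X$ we have
\begin{equation}\label{eq:stream}
\diam u(Z\cap Y)\le\mu\{\gamma\cap Z\ne\emptyset\}.
\end{equation}
Hence $\diam u[x]\le\mu\{x\in\gamma\}$ for all $x\in X$. This probability is zero for $x\in G$, because the arcs through a point of the plane have zero modulus and $\tau\in L^2$. So $u$ is continuous in $G$ and has the stated boundary values.

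Let $e$ be a vector. The set of $x$ for which the segment $[x,x+e]$ meets a given set $Z$ has area at most $|e|\mathcal H^1(Z)$. Integrating \eqref{eq:stream} over short parallel segments therefore gives $|\nabla u|\le\tau$ in $G$, in the weak sense.

Let $w$ be as in (iii), and define the measures
\[
m_t(Z)=\int\operatorname{card}(\gamma\cap L_t(w)\cap Z)\,d\mu.
\]
By goodness and Fubini's theorem, $m_t(E\setminus S)=0$ for almost every $t$. Apart from the two values of $t$ taken on $P$ and $T$, the measure $m_t$ does not charge $Y\setminus G$. The area formula on each arc gives $\int m_t(G\cup S)\,dt\le\langle\tau,\rho_w\rangle<\infty$. So $m_t$ is finite for almost every $t$, and (iii) follows from \eqref{eq:stream} and Lemma \ref{lem:good}(b). Smoothing $u$ in $G$ preserves (iii) and gives (i) and (ii).
\end{proof}

\section{Proof of the key result, Theorem \ref{thm:family}}\label{sec:key}

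In this section $\cF$ is countable.

\subsection{Protected cells}

We call a potential $u$ \emph{universal} if $J(u)\subset\cF$ and $u$ is compatible with every potential $w$ for which $J(w)\setminus\cF$ is finite. Any two universal potentials are compatible.

\begin{definition}
A potential $v$ \emph{protects} a cell $N$ if there are a universal potential $u$ and a \emph{tolerance} $r>0$ with the following property. Let $v'$ be a potential with $\|v'-v\|_{*,N}<r$, and let $q\in N$ be an end outside $\cF\cup J(v')$. Then there is a barrier at $q$ in $N$, of energy at most $C_0$, that is a Lipschitz function of $u$, $v'$ and a cutoff.
\end{definition}

This property depends only on the restriction of $v$ to $N$. It is unchanged if $v$ is replaced by $a+bv$ with $b>0$.

\begin{proposition}\label{prop:layers}
Let $g$ be a height function with $J(g)\setminus\cF$ finite. Put $S=\cF\cup J(g)$, and let $\eps>0$. Then there are
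\begin{itemize}
\item a potential $g'\in\cP(Y,S)$ with $\|g'-g\|_*<\eps$,
\item a finite set $B\subset J(g)$ containing all ends with $\rho_g\ge\eps$, and
\item a null sequence of disjoint cells, of diameter less than $\eps$, whose union meets $E$ exactly in $E\setminus B$,
\end{itemize}
such that $g'$ protects each of these cells $N$. Moreover, on $N$ we have $g'=a+bg_N$, where $b>0$ and $g_N\in\cP(Y,S)$ is a height function.
\end{proposition}

The proof occupies the next three subsections.

\subsection{Slicing into layers}

Fix a small $\theta>0$ and a large integer $m$. Put $\delta=1/m$ and $\kappa=\theta\delta<\eps$, and let
\[
B=\{p\in E:\rho_g(p)\ge\kappa\}.
\]
Cover $E\setminus B$ by disjoint cells, locally finite in $X\setminus B$, on each of which $g$ oscillates by less than $\kappa$. Using cutoffs, make $g$ constant near the ends in each cell, and then apply Lemma \ref{lem:mono}. We obtain a monotone function $\hat g$ with $|\hat g-g|\le\kappa$ that is constant near every end outside $B$. No bound on its energy is needed.

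The local extreme values of $\hat g$ form a countable set. Choose $t_1,\dots,t_{m-1}$ outside this set with $|t_j-j\delta|<\kappa$. Put $t_0=0$, $t_m=1$ and $\Delta_j=t_{j+1}-t_j$. For $0\le j<m$, let $G_j$ be the corridor defined by
\[
P=\{\hat g<t_j\},\qquad T=\{\hat g>t_{j+1}\}.
\]
These corridors are disjoint. Every end outside $B$ has a neighborhood whose trace on $Y$ lies in one of them.

Let $M_j$ be the infimum of $\cE$ over all normalized members of $\cP(G_j,S)$. One competitor is $(g-t_j-\kappa)/(\Delta_j-2\kappa)$ truncated to $[0,1]$. Adding up the energies of these competitors gives
\begin{equation}\label{eq:sumM}
\sum_j\Delta_j^2M_j\le(1+C\theta)\Big(\int_Y|\nabla g|^2\,dA+\sum_{p\in E}\rho_g(p)\min\{\rho_g(p),2\delta\}\Big).
\end{equation}

By Lemma \ref{lem:mono}, we can choose minimizing sequences $(v_{j,n})_n$ that consist of height functions. The competitors form a convex set, and $\rho_{(v+v')/2}\le(\rho_v+\rho_{v'})/2$. By the parallelogram law, $v_{j,n}$ converges in $W^{1,2}_{\rm loc}(Y)$ to a function $v_{j,\infty}$, the gradients converge in $L^2(Y)$, and $\rho_{v_{j,n}}$ converges in $\ell^2(E)$. Compactly supported variations show that $v_{j,\infty}$ is harmonic in the interior of $G_j$.

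We claim that $v_{j,\infty}$ is not constant on any component $G'$ of $G_j$. Suppose that it equals $c$ on $G'$. The set $Y\setminus\overline T$ is connected, so the paths in it from $G'$ to $I_b$ have positive modulus. By Fuglede's lemma, a subsequence of $v_{j,n}$ converges uniformly on one of them, and the limit is $c$ on the part in $G'$. The path stays in $G'$ until it reaches $\overline P\cup I_b$, where $v_{j,n}=0$. So $c=0$. In the same way $c=1$, a contradiction.

\subsection{Near-minimizers protect cells}

\begin{lemma}\label{lem:protect}
Let $N$ be a cell with $N\cap Y\subset G_j$. Then $v_{j,n}$ protects $N$ for all large $n$.
\end{lemma}

\begin{proof}
We drop the index $j$. Fix cutoffs $\chi,\chi'$ for $N$ with $\chi'=1$ on the support of $\chi$. The level sets of $v_\infty$ in $G$ have zero area. So there is $r>0$ such that, for all large $n$, the function $v=v_n$ satisfies
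\begin{equation}\label{eq:collar}
\cE(v)\le M+r^2,\qquad\sup_t\int_{\{|v-t|\le2r\}}|\nabla\chi|^2\,dA\le1.
\end{equation}

\medskip\noindent
\textbf{Step 1: a universal conjugate.}
The map $w\mapsto(w,\rho_w)$ sends $\cP(G,S)$ into the separable metrizable space $C(Y)\times(L^2(G)\oplus\ell^2(S))$. Choose a countable family $\cD\subset\cP(G,S)$ that has dense image and contains a normalized potential. Apply Proposition \ref{prop:dual}. By its part (i), the constant there is at least our $M$. By part (ii), we get a measure $\mu$ with $\|\tau\|^2\le1/M+\eta$, where $\eta$ is as small as we wish.

Lemma \ref{lem:good}(c) and the density of $\cD$ now show that \emph{for every} $w\in\cP(G,S)$, $\mu$-almost every arc is good for $w$.

Let $q\notin\cF\cup B$ be an end in the closure of $G$. Lemma \ref{lem:barrier}(a) gives barriers $\beta\in\cP(G,S)$ at $q$ with arbitrarily small energy. By Lemma \ref{lem:good}(a),
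\[
\mu\{q\in\gamma\}\le\int\ell_{\rho_\beta}(\gamma)\,d\mu=\langle\tau,\rho_\beta\rangle,
\]
so $\mu\{q\in\gamma\}=0$. Let $u$ be $M$ times the function from Lemma \ref{lem:stream}. For small $\eta$ we have $\|\rho_u\|_{G\cup S}^2\le M+r^2$. Since $N\cap B=\emptyset$ in the cases where we use the lemma, and in general since an end with a full neighborhood in $G\cup E$ has barriers in $\cP(G,S)$, the function $u$ is continuous at all non-forced ends in $N$. Thus $\chi'u$ is a potential with $J(\chi'u)\subset\cF$. By Lemma \ref{lem:stream}(iii), it is compatible with every member of $\cP(G,S)$.

Let $w$ be any potential with $J(w)\setminus\cF$ finite. The ends in $N$ outside this finite set are covered by countably many cells $N_i\subset N$ that avoid it. If $\chi_i$ is a cutoff for $N_i$, then $\chi_iw\in\cP(G,S)$. By Lemma \ref{lem:sym}, for almost every $t$ each continuum in $L_t(\chi'u)$ is good for all $\chi_iw$. For $t\ne0$ it has no ends outside $N$, so it is good for $w$. Hence $\chi'u$ is universal.

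\medskip\noindent
\textbf{Step 2: a mass bound.}
Lemma \ref{lem:cover} applies to $h=(u,v)$. The measure $\mathfrak m$ dominates area on a rectangle of area $M$, and its total mass is at most $M+r^2$. Therefore
\[
\mathfrak m(W)\le\area(W)+r^2\ \text{ for all Borel sets }W,\qquad\|\rho_u-\rho_v\|^2_{G\cup S}\le2r^2.
\]
Fix $z\in\mathbb R^2$, and let $W_s$ be the closed square with center $z$ and side $2s$. For $p\in S$, put $a_p=\min\{\rho_u(p),r\}$ and $b_p=\min\{\rho_v(p),r\}$. If $R_p$ meets $W_{2r}$, then $\area(R_p\cap W_{3r})\ge a_pb_p$. Using $a^2+b^2=2ab+(a-b)^2$, we obtain
\begin{equation}\label{eq:mass}
\int_{G\cap h^{-1}(W_{2r})}(\rho_u^2+\rho_v^2)\,dA+\sum_{R_p\cap W_{2r}\ne\emptyset}(a_p^2+b_p^2)\le2\mathfrak m(W_{3r})+2r^2\le76r^2.
\end{equation}

\medskip\noindent
\textbf{Step 3: the barriers.}
Let $\|v'-v\|_{*,N}<r$, and let $q\in N$ be an end outside $\cF\cup J(v')$. Both $u$ and $v'$ are continuous at $q$. Put $z=(u(q),v'(q))$ and
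\[
\beta=\chi\cdot\big(1-r^{-1}|(\chi'u,v')-z|_\infty\big)_+ .
\]
This is a barrier at $q$ in $N$, and it vanishes where $h\notin W_{2r}$. Almost everywhere on $Y$,
\[
|\nabla\beta|\le\big(|\nabla\chi|+r^{-1}(\rho_u+\rho_v+\rho_{v'-v})1_N\big)1_{h^{-1}(W_{2r})}.
\]
At an end $p\in N$ we have $\rho_\beta(p)\le r^{-1}(a_p+b_p+\rho_{v'-v}(p))$, where $a_p=b_p=0$ if $p\notin S$. Also $\rho_\beta(p)=0$ unless $R_p$ meets $W_{2r}$. By \eqref{eq:collar} and \eqref{eq:mass}, $\cE(\beta)$ is at most an absolute constant $C_0$.
\end{proof}

\subsection{Patching the layers}

Put $g_n=\sum_j\Delta_jv_{j,n}$, for $n\le\infty$. Then $g_n=t_j+\Delta_jv_{j,n}$ on $G_j$, and $|g_n-g|\le3\delta$.

Using cutoffs for shrinking cells around the points of $B$, choose a locally finite Lipschitz partition of unity $(\varphi_k)$ on $X\setminus B$. Each $\varphi_k$ has compact support in $X\setminus B$, and is constantly $0$ or $1$ near every end. Cover the ends at which $\varphi_k=1$ by finitely many disjoint cells of diameter less than $\min\{\eps,1/k\}$. We choose each cell inside $\{\varphi_k=1\}$ and inside a single layer. Define
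\[
g'=\sum_k\varphi_kg_{n_k}=g_\infty+\sum_k\varphi_k(g_{n_k}-g_\infty).
\]
By Lemma \ref{lem:protect}, $g'$ protects all the cells if each $n_k$ is large enough. On each cell it has the required form, with $g_N=v_{j,n_k}$. Also $J(g')\subset S$ and $|g'-g|\le3\delta$.

The gradients of $g_n$ converge in $L^2$, and the lengths of their bands converge in $\ell^2(E\setminus B)$. So, for $n_k$ growing fast enough,
\[
\|\rho_{g'}\|_{X\setminus B}^2\le\sum_j\Delta_j^2M_j+\delta.
\]
On $B$ we only use $\rho_{g'}\le\rho_g+6\delta$, together with $\delta\le\rho_g/\theta$. Let $\delta\to0$ with $\theta$ fixed. By dominated convergence, the sum over $E$ in \eqref{eq:sumM} tends to zero, and
\[
\limsup_{\delta\to0}\sum_{p\in B}(\rho_g(p)+6\delta)^2\le\sum_{p\in E}\rho_g(p)^2 .
\]
Hence $\limsup_{\delta\to0}\cE(g')\le(1+C\theta)\cE(g)$. By Lemma \ref{lem:RR}, we have $\|g'-g\|_*<\eps$ for a suitable choice of $\theta$ and $\delta$. This proves Proposition \ref{prop:layers}.

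\subsection{The iteration}

Enumerate $A\setminus\cF$ as $p_1,p_2,\dots$; the list may be finite or empty. Put $S_k=\cF\cup\{p_1,\dots,p_k\}$. We construct potentials $v_k\in\cP(Y,S_k)$ and null families $\cN_k$ of disjoint cells with the following properties.
\begin{itemize}
\item[(1)] The cells of $\cN_k$ cover $E\setminus S_k$ and miss $p_1,\dots,p_k$.
\item[(2)] On each $N\in\cN_k$ we have $v_k=a+bg$, with $b>0$ and a height function $g\in\cP(Y,S_k)$.
\item[(3)] For $k\ge1$, each $N\in\cN_k$ has diameter less than $1/k$, lies in a cell of $\cN_{k-1}$, and is protected by $v_k$.
\end{itemize}
Let $v_0$ be a height function that is constant near $E$, and let $\cN_0$ consist of one cell containing $E$. To pass from $k$ to $k+1$, we treat each $N\in\cN_k$ separately. Let $\chi$ be a cutoff for $N$, and let $a,b,g$ be as in (2).

\medskip\noindent
\textbf{Case 1: $p_{k+1}\notin N$.}
Apply Proposition \ref{prop:layers} to $g$ with a small $\eps$, and add $b\chi(g'-g)$ to $v_k$. The new cells are those from the proposition that meet $N\cap E$. For small $\eps$ they lie in $\{\chi=1\}$, so (2) and (3) hold for them. The ends of $N$ that they miss lie in $J(g)\cap N\subset\cF$.

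\medskip\noindent
\textbf{Case 2: $p=p_{k+1}\in N$.}
Then $g$ is continuous at $p$. Let $\phi\colon[0,1]\to[0,1]$ be a non-decreasing surjection that is constant near $g(p)$, is close to the identity, and has Lipschitz constant close to $1$. Then $\phi\circ g$ is a height function that is constant near $p$. By Lemma \ref{lem:RR}, it is as close to $g$ in norm as we wish. Add $b\chi(\phi\circ g-g)$ to $v_k$.

Cover $N\cap E$ by finitely many disjoint cells in $\{\chi=1\}$, such that the new function is constant on the cell $U$ containing $p$. Choose a cutoff $\chi_U$ for $U$ that equals $1$ on a slightly smaller cell $U'\supset U\cap E$. Add $c\chi_Ug_p$, where $g_p$ is given by Lemma \ref{lem:barrier}(b) and $c>0$ is small. Assign to $U'$ the tolerance $c/4$.

Now proceed as in Case 1 in $U'$, with the height function $g_p$, and in each of the other cells, with $\phi\circ g$. Since $\rho_{g_p}(p)=1$, the end $p$ belongs to the exceptional set $B$ for $U'$. So no new cell contains $p$.

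\medskip
Each perturbation is supported in one cell and can be made arbitrarily small in norm. Only finitely many earlier cells contain a given cell. We can therefore choose the perturbations so that their norms are summable, and so that the total later change in each cell is less than its tolerance.

Only finitely many of all the cells meet a given compact subset of $Y$. Hence $v_k$ converges in norm to a potential $v_*\in\cP(Y,A)$. Let $\cU$ consist of $v_*$ and the universal potentials attached to the cells of all $\cN_k$, $k\ge1$. Each universal potential is compatible with every $v_k$, and hence with $v_*$. So the members of $\cU$ are pairwise compatible.

An end $q\notin A$ lies in a cell of every $\cN_k$, and $q\notin\cF\cup J(v_*)$. Thus (3) gives (B). If $p\in A\setminus\cF$, then on the corresponding cell $U'$ the function $v_*$ is within $c/4$ of a constant plus $cg_p$. So $p$ is a gap of $v_*$. The proof of Theorem \ref{thm:family} is complete.

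\section{Proof of Theorem \ref{thm:squares}}\label{sec:squares}

\subsection{A compatible minimizing sequence}

Let $\cD_1$ consist of $\cU$ and a normalized potential $v_0$ that is constant near $E$. Suppose that $\cD_n\supset\cD_1$ is a countable family of pairwise compatible members of $\cP(Y,A)$. Apply Proposition \ref{prop:dual} with $G=Y$, $S=A$ and $\cD=\cD_n$. We obtain $M_n$, $v_n$, $\mu$ and $\tau$, with $\eta$ as small as we wish.

By \eqref{eq:coarea} and part (i) of the proposition, $v_n$ is compatible with all members of $\cD_n$. By the same part, $\mu$-almost every arc is good for $v_n$.

Let $q\notin A$ be an end, and let $\beta$ be a barrier at $q$ in a cell $N$, as in (B). By Lemma \ref{lem:good}(c), $\mu$-almost every arc is good for $\beta$. So
\[
\mu\{q\in\gamma\}\le\langle\tau,\rho_\beta\rangle\le C_0^{1/2}\|\tau\|_N ,
\]
and the right side tends to zero as $N$ shrinks to $q$. Thus Lemma \ref{lem:stream} gives $u_n\in\cP(Y,A)$ that is compatible with $v_n$ and with all members of $\cD_n$. We can arrange that
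\[
\cE(v_n)\le M_n+1/n,\qquad\cE(u_n)\le1/M_n+1/n.
\]
By Lemmas \ref{lem:sym} and \ref{lem:mono}, we may assume that $v_n$ is a height function, and that $u_n$ is one with respect to $I_l$ and $I_r$. Put $\cD_{n+1}=\cD_n\cup\{u_n,v_n\}$ and continue.

The numbers $M_n$ are bounded and bounded away from zero. We pass to a subsequence with $M_n\to M$, and multiply each $u_n$ by $M$. By Lemma \ref{lem:cover}, every normalized potential that is compatible with all $u_n$ has energy at least $M$. This applies to $(v_m+v_n)/2$, and to the variations of $v_n$ by Lipschitz functions that vanish on $I_b\cup I_t$ and near $E$. The symmetric statement holds for the $u_n$.

As in Section \ref{sec:key}, the gradients of $u_n$ and $v_n$ converge in $L^2$, and the weights $\rho_{u_n}$ and $\rho_{v_n}$ converge in norm. The two weights have the same limit $\rho$, with $\|\rho\|^2=M$, because $\langle\rho_{u_n},\rho_{v_n}\rangle\ge M$. Height functions obey the maximum and minimum principles on small disks. So the Courant--Lebesgue lemma shows that $u_n\to u$ and $v_n\to v$ locally uniformly in $Y$. The limits are harmonic, with Dirichlet conditions on two sides of $Q$ and Neumann conditions on the other two. By reflection they are smooth up to $\partial Q$.

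\subsection{No oscillation appears in the limit}

\begin{lemma}\label{lem:nospike}
For every end $p$ we have $\diam u[p]\le\rho(p)$ and $\diam v[p]\le\rho(p)$.
\end{lemma}

\begin{proof}
Along a subsequence, $v_n[p]$ converges to an interval $[a,b]$ of length $\rho(p)$. By symmetry it suffices to show that $\max v[p]\le b$. Suppose instead that $\max v[p]>b+5\eps$ for some $\eps>0$.

Choose a cell $N\ni p$ with $\|\rho\|_{N\setminus\{p\}}<\eps/2$. For large $n$ in the subsequence,
\[
\|\rho_{v_n}\|_{N\setminus\{p\}}<\eps,\qquad|v_n-v|<\eps/2\text{ on }\partial N,\qquad\max v_n[p]<b+\eps.
\]
Fix such an index $k$. There is $x\in N\cap Y$, close to $p$, with $v_k(x)<b+\eps$ and $v(x)>b+5\eps$. Fix a larger index $j$ with $v_j(x)>b+5\eps$. By monotonicity, there are paths $\alpha,\alpha'$ in $N\cap Y$ from $x$ to $\partial N$ such that $v_j>b+5\eps$ on $\alpha$ and $v_k<b+\eps$ on $\alpha'$. At the endpoint $y$ of $\alpha$ we have $v_k(y)>b+4\eps$.

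Let $s\in(b+\eps,b+2\eps)$. Some component $C$ of $L_s(v_k)\cap N$ separates $x$ from $y$ in $N$. It meets both $\alpha$ and $\alpha'\cup\partial N$, and it avoids $\alpha'$ and $p$. So it contains a point of $\alpha$, where $v_j>b+5\eps$, and a point of $\partial N$, where $v_j<b+3\eps$.

Since $v_k$ and $v_j$ are compatible, Lemma \ref{lem:good}(a) gives $\ell_{\rho_{v_j}}(C)\ge2\eps$ for almost every such $s$. By \eqref{eq:coarea},
\[
2\eps^2\le\langle\rho_{v_j},\rho_{v_k}\rangle_{N\setminus\{p\}}<\eps^2,
\]
a contradiction.
\end{proof}

\subsection{The square domain}

By Lemma \ref{lem:nospike}, $u$ and $v$ belong to $\cP(Y,A)$ and have energy at most $M$. By Lemma \ref{lem:good}(c), they are compatible with all members of all $\cD_n$. By Lemma \ref{lem:sym} and another passage to the limit, they are compatible with each other.

Apply Lemma \ref{lem:cover} to $h=(u,v)$. The left side of \eqref{eq:cover} has mass $M$, and $\mathfrak m$ has mass at most $M$. So equality holds throughout. This has three consequences.
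\begin{itemize}
\item The gradients of $u$ and $v$ are orthogonal and have equal length. After a reflection if necessary, $h$ is holomorphic in the interior of $Y$.
\item Each $R_p$ is a square of side $\rho(p)$, and these squares have disjoint interiors.
\item Almost every point of $R$ has at most one preimage, and almost every point of a square has none.
\end{itemize}
Since $h$ is open, it is injective in the interior of $Y$, and its image avoids the non-degenerate squares.

The boundary $\partial Q$ is mapped into $\partial R$, so it corresponds to the unbounded complementary component of the image. The component $K_p$ that corresponds to an end $p$ is bounded, and its boundary lies in $R_p$. Hence $K_p\subset R_p$. If $R_p$ is non-degenerate, it is a connected subset of the complement, so $R_p\subset K_p$. Thus $K_p=R_p$ in all cases, and this is a point if $p\notin A$.

Finally, let $p$ be a gap of $w\in\cU$, with paths $\alpha_0,\alpha_1$, and put $c=\inf_{\alpha_1}w-\sup_{\alpha_0}w>0$. Suppose that $K_p=\{z\}$. Near $z$, the inverse of $h$ extends to a continuous map $\psi$ into $X$ that collapses each $K_q$ to $q$. Let $W_s$ be the closed square with center $z$ and side $2s$.

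For small $s$, the continuum $\psi(\partial W_s)$ meets both $\alpha_0$ and $\alpha_1$. It is the union of four continua, each in a level set of $u$ or $v$. For almost every $s$ these are good for $w$, so
\[
c\le4\,\ell_{\rho_w}(\psi(\partial W_s)).
\]
Integrate over $r<s<2r$, and put $Z_r=\psi(W_{2r})\setminus\{p\}$. The coarea formula gives
\[
cr\le C\Big(\int_{Z_r\cap Y}\rho_w\rho\,dA+\sum_{q\in Z_r\cap E}\rho_w(q)\min\{\rho(q),r\}\Big).
\]
Comparing areas in $W_{3r}$, we have
\[
\int_{Z_r\cap Y}\rho^2\,dA+\sum_{q\in Z_r\cap E}\min\{\rho(q),r\}^2\le36r^2 .
\]
So $c\le C\|\rho_w\|_{Z_r}$. The sets $Z_r$ decrease to the empty set as $r\to0$, and we have a contradiction. Hence $K_p$ is a square, and Theorem \ref{thm:squares} is proved.

\section{A domain with a dense set of free types}\label{sec:example}

Let $C\subset[0,1]$ be the Cantor set obtained by removing, at step $n$, a middle interval of length $4^{-n}$ from each of the $2^{n-1}$ remaining intervals. Put $K=C\times C$ and $\Omega=\hatc\setminus K$. The set $K$ has positive area in every neighborhood of each of its points.

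\begin{proposition}
There is a subset $K'\subset K$ of full area with the following property. Every countable set $A\subset K'$ is exactly the set of points that become disks under some uniformization of $\Omega$. In particular, $A$ can be dense in $K$.
\end{proposition}

\begin{proof}
Since $\Omega$ is a circle domain without disks, $\cF(\Omega)=\emptyset$. By Theorem \ref{thm:main}, it suffices to show that almost every point of $K$ is wide. Let $\Omega'=\Omega\cap\mathbb D(0,20)$. Then
\[
\int_K\int_{\Omega'}\frac{dA(z)\,dA(p)}{|z-p|^2}\le2\pi\int_{\Omega'}\log\frac{30}{\dist(z,K)}\,dA(z)<\infty,
\]
because $\sum_n n2^n4^{-n}<\infty$. So, for almost every $p\in K$, the function equal to $|z-p|^{-1}$ on $\Omega'$, to $1$ at $p$, and to zero elsewhere has finite energy.

Choose simple paths $\alpha_0,\alpha_1$ in $\Omega\cap\mathbb D(p,1)$ that converge to $p$ within two opposite quadrants with vertex $p$. A countable path that joins them either passes through $p$, or leaves $\mathbb D(0,20)$, or turns around $p$ by an angle of at least $\pi/2$ within that disk. In each case its length with respect to the above function is at least $1$. So $p$ is wide.
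\end{proof}

\end{document}
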